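\documentclass[12pt,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\sloc}{\sigma_{\mathrm{loc}}}
\newtheorem*{assum}{Assumption}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defins}{Definitions}
\newtheorem*{defin}{Definition}
\newtheorem*{rem}{Remark}

\title[Hilbert--Schmidt Perturbations of Subnormal Operators]
{On the Invariant Subspace Problem for Hilbert--Schmidt Perturbations
of Subnormal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every Hilbert--Schmidt perturbation of a non-normal subnormal
operator has a non-trivial invariant subspace. Previously this was known for
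trace class perturbations. For a normal operator we obtain hyperinvariant
subspaces for all perturbations of class $\Sch_p$, $1\leqslant p<2$, provided
that its spectral measure is not carried by a set of Hausdorff dimension at
most $p$.
\end{abstract}
\maketitle

Throughout, Hilbert spaces are complex and separable. We write $\Sch_p$ for
the Schatten classes, so that $\Sch_1$ is the trace class and $\Sch_2$ is the
Hilbert--Schmidt class. Planar Lebesgue measure is denoted by $m$. For a
compact set $\Sigma\subset\mathbb C$, $R(\Sigma)$ is the closure in
$C(\Sigma)$ of the rational functions with poles off $\Sigma$.

\begin{defins}
1. A bounded operator $S$ in $H$ is \emph{subnormal} if it is the restriction
of a bounded normal operator, acting in a space $\widetilde H\supset H$, to
the invariant subspace $H$.

2. A closed subspace is \emph{non-trivial} if it differs from $\{0\}$ and $H$.
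It is \emph{hyperinvariant} for $T$ if it is invariant under all bounded
operators commuting with $T$.

3. For a closed set $\sigma\subset\mathbb C$, the \emph{spectral manifold}
$H_T(\sigma)$ consists of the vectors $y$ for which there is a holomorphic
function $y(\cdot):\mathbb C\setminus\sigma\to H$ with
\[
    (T-\lambda)y(\lambda)=y .
\]
The \emph{localizable spectrum} $\sloc(T)$ is the set of points $\lambda$ such
that $H_T(\overline V)\ne\{0\}$ for every open $V\ni\lambda$. By Liouville's
theorem it is a subset of $\sigma(T)$.

4. A set $\Sigma$ is \emph{thick} if there is a non-empty bounded open set $O$
such that $\sup_{O\cap\Sigma}|\varphi|=\sup_O|\varphi|$ for all bounded
holomorphic functions $\varphi$ in $O$. A set containing a thick set is thick.
\end{defins}

\medskip
{\large\textbf{Background}}

\medskip
There are Hilbert space operators without non-trivial invariant subspaces
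\cite{Cl,Tao}. One may still ask which perturbations of normal and subnormal
operators must have them. For perturbations of rank one of a normal operator
the question goes back to Halmos \cite{Ha}.

\begin{thm}[Macaev, 1961 \cite{Ma}]
Let $N$ be selfadjoint, and let the singular values of a compact operator $K$
satisfy $\sum s_n(K)/n<\infty$. Then $N+K$ has a non-trivial invariant
subspace, provided that $\dim H>1$.
\end{thm}

For $K\in\Sch_p$ this extends to normal operators with spectrum on a smooth
arc \cite[Ch.~6]{RR}. The proofs use the growth of the resolvent near the arc,
and they do not apply when the spectrum fills a region.

\begin{thm}[Brown, 1978 \cite{B1}]
A subnormal operator in a space of dimension greater than one has a
non-trivial invariant subspace.
\end{thm}

We shall use the following two results, which grew out of Brown's method.

\begin{thm}[Brown, 1987 {\cite[Theorem~3]{B2}}]
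A compact set $\Sigma$ with $R(\Sigma)\ne C(\Sigma)$ is thick.
\end{thm}

\begin{thm}[Prunaru, 2001 \cite{Pr}; see also \cite{EP}]
If $T$ is a bounded Hilbert space operator and $\sloc(T)$ is thick, then $T$
has a non-trivial invariant subspace.
\end{thm}

The question of Halmos was answered only recently.

\begin{thm}[Guo, Jiang, Wang and Zhu, 2026 \cite{GJWZ}]
Let $\dim H=\infty$ and $K\in\Sch_1$. If $S$ is subnormal, then $S+K$ has a
non-trivial invariant subspace. If $N$ is normal and $\sigma(N)$ has Hausdorff
dimension greater than $1$, then $N+K$ has a hyperinvariant subspace of
infinite dimension and codimension.
\end{thm}

This is the earlier result closest to ours; see \cite{Sq} for further results
on trace class perturbations. The proof in \cite{GJWZ} factors $K=AB$ with
$A,B\in\Sch_2$ and studies the Cauchy transform of $BE(\cdot)A$, where $E$ is
the spectral measure. This operator measure has finite variation because
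$K\in\Sch_1$. Outside the trace class the variation is infinite already for
diagonal $N$ and $K$.

Our way past the trace class has a parallel in the theory of Krein spaces.

\begin{thm}[Shkalikov, 2005 \cite{Sh}]
Let $(A_{ij})_{i,j=1}^2$ be a dissipative operator matrix in a Krein space
$H_+\oplus H_-$, with $-A_{22}$ maximal dissipative in $H_-$. Suppose that
$F=(A_{22}-\lambda)^{-1}A_{21}$ is bounded and $G=A_{12}(A_{22}-\lambda)^{-1}$
is compact for some $\lambda$ in the upper half-plane. Then the matrix has an
invariant maximal nonnegative subspace.
\end{thm}

The idea of \cite{Sh} is to place all hypotheses on the outer factors $F$ and
$G$ of the Frobenius--Schur factorization, and none on the transfer function.
The equation for the invariant subspace is solved in finite-dimensional
sections, and the compactness of $G$ permits the passage to a weak limit.
Our hypotheses are similar, with the spectral parameter running over the spectrum
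itself, where $F$ and $G$ exist only almost everywhere.

\medskip
\textbf{Our purpose} is to solve the invariant subspace problem for
Hilbert--Schmidt perturbations of all non-normal subnormal operators.

\begin{Thm}\label{A}
Let $S$ be subnormal and not normal, and let $K\in\Sch_2$. Then $S+K$ has a
non-trivial invariant subspace.
\end{Thm}

Nothing is assumed about the spectrum, the multiplicity or the self-commutator
of $S$. A model example is the orthogonal sum of the unilateral shift and a
diagonal operator with eigenvalues dense in the unit disc. There $S-\lambda$
is not semi-Fredholm at any point of the spectrum, so index theory gives no
eigenvectors for $S+K$ or its adjoint.

For normal operators the method gives the following.

\begin{Thm}\label{B}
Let $N$ be a bounded normal operator with spectral measure $E$, and let
$1\leqslant p<2$. Suppose that one of the following conditions holds:
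\begin{enumerate}
\item $E$ is not carried by a Borel set of Hausdorff dimension at most $p$;
\item for some vector $e\ne0$ the measure $\mu_e=(E(\cdot)e,e)$ satisfies
\[
    \iint|z-w|^{-p}\,d\mu_e(z)\,d\mu_e(w)<\infty .
\]
\end{enumerate}
Then $N+K$ has a non-trivial hyperinvariant subspace for every $K\in\Sch_p$.
\end{Thm}

In particular, if $N$ has a non-zero part which is absolutely continuous with
respect to area, then all $p<2$ are allowed.

\begin{cor}
Let $S$ be subnormal, $K\in\Sch_p$ and $1\leqslant p<2$. If $S+K$ has no
non-trivial invariant subspace, then $S$ is normal and its spectral measure is
carried by a set of Hausdorff dimension at most $p$.
\end{cor}

For $1<p\leqslant2$ we do not settle the case of those normal operators which
Theorem~\ref{B} does not cover.

The next theorem supplies the compactness of $G$ for Hilbert--Schmidt
perturbations. Its second part shows that this step cannot be carried out
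under any weaker condition on the singular values.

\begin{Thm}\label{C}
\textup{(a)} Let $N$ be a bounded normal operator and $A\in\Sch_4$. Then for
$m$-almost every $w\in\mathbb C$ the operator $|N-w|^{-1/2}A$ is everywhere
defined and compact.

\textup{(b)} Let $a_n\downarrow0$ and $\sum a_n^4=\infty$. Then there are a
bounded normal operator $N$ and an operator $A$ with singular values $a_n$
such that $|N-w|^{-1/2}A$ is unbounded for almost every $w$ in the unit disc.
\end{Thm}

Some other ingredients have known sources. Integration of generalized
eigenvectors goes back to Friedrichs \cite{Fr}. The construction of local
spectral vectors for $N+K$ from the transfer function, with measures of
finite energy and with disjoint discs for the operator and its adjoint, is
used in \cite{GJWZ}. Cauchy transforms of annihilating measures play the same
role as in Thomson's proof \cite{Th} of Brown's theorem. The dyadic splitting
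of both factors in the proof of Theorem~\ref{C} follows Cwikel \cite{Cw}.

\medskip
{\large\textbf{Proof of the first two theorems}}

\medskip
Let $N$ be a bounded normal operator with spectral measure $E$ in a Hilbert
space $\widetilde H$, and let $A,B$ be bounded operators in $\widetilde H$.
For $w\notin\sigma(N)$ we have the Frobenius--Schur factorization
\[
    \begin{pmatrix}N-w&A\\-B&1\end{pmatrix}=
    \begin{pmatrix}1&0\\-B(N-w)^{-1}&1\end{pmatrix}
    \begin{pmatrix}N-w&0\\0&\Delta(w)\end{pmatrix}
    \begin{pmatrix}1&(N-w)^{-1}A\\0&1\end{pmatrix}
\]
with the transfer function $\Delta(w)=1+B(N-w)^{-1}A$. The other Schur
complement of this matrix is $N+AB-w$. To give a meaning to $\Delta(w)$ on the
spectrum, we distribute the resolvent between $A$ and $B$.

If $w$ is not an eigenvalue of $N$, then $U(w)=(N-w)|N-w|^{-1}$ extends to a
unitary operator, and $(N-w)^*=U(w)^*|N-w|$.

\begin{assum}
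There are a number $b\in[1/2,1)$ and a non-zero finite positive measure $\mu$
with compact support in $\mathbb C$ such that
\begin{itemize}
\item[(i)] $\varkappa:=\sup_{z\in\mathbb C}\int|z-w|^{-2b}\,d\mu(w)<\infty$;
\item[(ii)] $F(w):=|N-w|^{b-1}A$ is everywhere defined and bounded for
$\mu$-a.e.\ $w$;
\item[(iii)] $|N-w|^{-b}B^*$ is everywhere defined and compact for
$\mu$-a.e.\ $w$.
\end{itemize}
\end{assum}

By (i) the measure $\mu$ has no atoms, so the countably many eigenvalues of
$N$ may be discarded. We put
\[
    G(w)=\bigl(U(w)|N-w|^{-b}B^*\bigr)^*,\qquad \Delta(w)=1+G(w)F(w).
\]
Off the spectrum this agrees with the previous formula for $\Delta$. We shall
not need $\Delta(w)$ to be invertible.

If the functions of $z-w$ occurring here are cut off continuously near $z=w$,
the resulting operators depend continuously on $w$. Removing the cut-off, we
see that $F(w)$ and $G(w)^*$ are strongly measurable. Since the space is
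separable, their adjoints, products and norms are measurable too.

\begin{Lem}\label{L1}
For each $v\in\widetilde H$ the vector $|N-w|^{-b}v$ is defined for
$\mu$-a.e.\ $w$, and
\begin{equation}\label{E1}
    \int\bigl\||N-w|^{-b}v\bigr\|^2\,d\mu(w)\leqslant\varkappa\|v\|^2 .
\end{equation}
Hence the formula
\[
    (\mathcal Iu,v)=\int\bigl(u(w),U(w)|N-w|^{-b}v\bigr)\,d\mu(w)
\]
defines a bounded operator $\mathcal I:L_2(\mu;\widetilde H)\to\widetilde H$.
It satisfies
\begin{align}
    N\mathcal Iu-\mathcal I(wu)&=\int|N-w|^{1-b}u(w)\,d\mu(w),\label{E2}\\
    B\mathcal Iu&=\int G(w)u(w)\,d\mu(w),\label{E3}
\end{align}
where the integrals are understood weakly.
\end{Lem}

\begin{proof}
The left side of \eqref{E1} equals
$\iint|z-w|^{-2b}\,d\mu(w)\,d(E(z)v,v)$, and (i) applies. To get \eqref{E2},
pair its left side with $v$ and use
\[
    U(w)|N-w|^{-b}(N^*-\overline w)v=|N-w|^{1-b}v .
\]
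To get \eqref{E3}, substitute $B^*v$ for $v$ in the definition of
$\mathcal I$.
\end{proof}

The next lemma is proved by a finite-section argument, as in \cite{Sh}.

\begin{Lem}\label{L2}
Let $\beta(w)$ be a measurable $\widetilde H$-valued function. There are
measurable functions $c(w)\in\mathbb C$ and $f(w)\in\widetilde H$ such that
for $\mu$-a.e.\ $w$
\begin{equation}\label{E4}
    \Delta(w)f(w)+c(w)\beta(w)=0,\qquad |c(w)|^2+\|f(w)\|^2=1 .
\end{equation}
\end{Lem}

\begin{proof}
Fix $w$ for which (ii) and (iii) hold. Let $P_n$ be orthogonal projectors of
finite rank tending strongly to $1$. The finite-dimensional system
\[
    f_n+P_n(GFf_n+c_n\beta)=0,\qquad f_n\in P_n\widetilde H,\quad
    c_n\in\mathbb C,
\]
has more unknowns than equations. So it has a solution with
$|c_n|^2+\|f_n\|^2=1$. Along a subsequence, $c_n\to c$ and
$f_n\rightharpoonup f$. Since $G$ is compact, $GFf_n\to GFf$ in norm, and the
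system shows that $f_n\to f$ in norm. Thus both equalities in \eqref{E4} hold
for the limit.

It remains to make a measurable choice. Define
$L(w):\mathbb C\oplus\widetilde H\to\widetilde H$ by
$L(w)(c,f)=\Delta(w)f+c\beta(w)$. The orthogonal projector $Q(w)$ onto
$\ker L(w)$ is the strong limit of $\exp(-nL(w)^*L(w))$, hence it is strongly
measurable. We have shown that $Q(w)\ne0$. Apply $Q(w)$ to the first vector of
a fixed orthonormal basis which it does not annihilate, and normalize.
\end{proof}

\begin{defin}
Given $\beta$, a Borel set $\Omega$ is \emph{admissible} if it is bounded,
$\mu(\Omega)>0$, and $F$, $G$, $\beta$ are defined and bounded on $\Omega$.
We regard $L_\infty(\Omega)=L_\infty(\Omega,\mu)$ as a subspace of
$L_\infty(\mu)$.
\end{defin}

Every Borel set of positive measure contains an admissible set.

\begin{Lem}\label{L3}
Let $Y:L_\infty(\Omega)\to\widetilde H$ be a bounded operator, where $\Omega$
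is admissible, and suppose that
\begin{equation}\label{E5}
    BYg=\int g\beta\,d\mu,\qquad g\in L_\infty(\Omega).
\end{equation}
Take $c,f$ from Lemma~\ref{L2} and define a bounded operator
$X:L_\infty(\Omega)\to\widetilde H$ by
\[
    Xg=Y(cg)+\mathcal I(gFf).
\]
Then
\begin{equation}\label{E6}
    (N+AB)Xg-X(wg)=NY(cg)-Y(wcg).
\end{equation}
Moreover, if $BX=0$, then $X$ and $Y$ have the same range.
\end{Lem}

\begin{proof}
By \eqref{E5}, \eqref{E3} and \eqref{E4},
\begin{equation}\label{E7}
    BXg=\int g\,(c\beta+GFf)\,d\mu=-\int gf\,d\mu .
\end{equation}
Since $|N-w|^{1-b}F(w)=A$, formula \eqref{E2} gives
\[
    N\mathcal I(gFf)-\mathcal I(wgFf)=A\int gf\,d\mu=-ABXg .
\]
This proves \eqref{E6}.

If $BX=0$, then \eqref{E7} shows that $f=0$ a.e.\ on $\Omega$. Hence $|c|=1$
a.e.\ on $\Omega$ and $Xg=Y(cg)$, so the ranges coincide.
\end{proof}

\begin{Lem}\label{L4}
Let $T$ be a bounded operator in $H$, and let $Z:L_\infty(\Omega)\to H$ be a
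bounded operator with $TZg=Z(wg)$ for all $g$. Then the range of $Z$ lies in
$H_T(\overline\Omega)$.
\end{Lem}

\begin{proof}
The function $y(\lambda)=Z\bigl(g/(w-\lambda)\bigr)$ is holomorphic outside
$\overline\Omega$, and $(T-\lambda)y(\lambda)=Zg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $T=S+K$. Let $N$ be the \emph{adjoint} of a normal extension of $S$ to a
separable space $\widetilde H=H\oplus H^\perp$, and let $P$ be the orthogonal
projector onto $H$. Then
\[
    NH^\perp\subset H^\perp,\qquad PN=S^*P .
\]
Write the polar decomposition $K^*=V|K^*|$ and put $A=V|K^*|^{1/2}$,
$B=|K^*|^{1/2}$, both extended by zero on $H^\perp$. Then $A,B\in\Sch_4$ and
\begin{equation}\label{E8}
    B=BP,\qquad P(N+AB)=T^*P .
\end{equation}
Take $b=1/2$, and let $\mu$ be the restriction of $m$ to the disc
$|w|\leqslant\|N\|+1$. Condition (i) is clear. Conditions (ii) and (iii) hold
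by Theorem~\ref{C}(a), which is proved independently in the next section.

\smallskip
\emph{Step 1: a thick set.} Since $S$ is not normal, $H$ does not reduce $N$.
Hence there are $h\in H^\perp$ and $x\in H$ with $(N^*h,x)\ne0$. The complex
measure $\nu=(E(\cdot)h,x)$ is non-zero, because
$\int\overline z\,d\nu=(N^*h,x)$. It annihilates polynomials, because
$N^nh\in H^\perp$. Its Cauchy transform
\[
    \widehat\nu(w)=\int\frac{d\nu(z)}{z-w}
\]
is therefore a locally integrable function which vanishes for $|w|>\|N\|$.

Let $\Sigma$ be the essential support of $\widehat\nu$. It consists of the
points $\lambda$ such that $\{\widehat\nu\ne0\}$ meets every neighbourhood of
$\lambda$ in a set of positive area. It is a compact subset of the disc
$|w|\leqslant\|N\|$. Since $\overline\partial\widehat\nu=-\pi\nu$ in the sense
of distributions, $\supp\nu\subset\Sigma$. So $\widehat\nu$ is holomorphic
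outside $\Sigma$, and it vanishes there identically. Thus the non-zero measure
$\nu$ on $\Sigma$ annihilates $R(\Sigma)$. By Brown's theorem of 1987,
$\Sigma$ is thick.

\smallskip
\emph{Step 2: the inclusion $\Sigma\subset\sloc(T^*)$.} By \eqref{E1} the
function $u_0(w)=|N-w|^{-1/2}h$ belongs to $L_2(\mu;\widetilde H)$. Put
$\beta(w)=G(w)u_0(w)$. Let $\lambda\in\Sigma$, and let $O$ be an open
neighbourhood of $\lambda$. Choose an admissible set
$\Omega\subset O\cap\{\widehat\nu\ne0\}$ and define
\[
    Yg=\mathcal I(gu_0),\qquad g\in L_\infty(\Omega).
\]
Formula \eqref{E3} gives \eqref{E5}, and formula \eqref{E2} gives
\[
    NYg-Y(wg)=h\int g\,d\mu\in H^\perp .
\]
Let $X$ be the operator of Lemma~\ref{L3}. Applying $P$ to \eqref{E6} and
using \eqref{E8}, we obtain
\[
    T^*PXg=PX(wg).
\]

We claim that $PX\ne0$. Otherwise $BX=BPX=0$. By Lemma~\ref{L3} the operators
$X$ and $Y$ then have the same range, so $PY=0$. On the other hand, the
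spectral theorem gives, for almost every $w$,
\[
    \bigl(|N-w|^{-1/2}h,\;U(w)|N-w|^{-1/2}x\bigr)
    =\int\frac{\overline{z-w}}{|z-w|^2}\,d\nu(z)=\widehat\nu(w).
\]
Hence $(PYg,x)=(Yg,x)=\int g\,\widehat\nu\,d\mu$. This is not zero for all
$g\in L_\infty(\Omega)$, by the choice of $\Omega$. The claim follows.

Lemma~\ref{L4} with $Z=PX$ now gives
$H_{T^*}(\overline O)\supset H_{T^*}(\overline\Omega)\ne\{0\}$. Therefore
$\lambda\in\sloc(T^*)$.

\smallskip
By the two steps, $\sloc(T^*)$ is thick. By Prunaru's theorem $T^*$ has a
non-trivial invariant subspace. Its orthogonal complement is a non-trivial
invariant subspace of $T$.
\end{proof}

We turn to normal operators. Here $\widetilde H=H$, and the function $\beta$
will come from a spectral subspace of $N$.

\begin{Lem}\label{L5}
Under the hypotheses of Theorem~\ref{B} there is a vector $e\ne0$ such that
$\mu=\mu_e$ satisfies \textup{(i)} with $b=p/2$.
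\end{Lem}

\begin{proof}
First we find a vector $e_0$ such that the potential
\[
    \Phi(w)=\int|z-w|^{-p}\,d\mu_{e_0}(z)
\]
is finite on a set of positive $\mu_{e_0}$-measure. In case (2) this is
immediate. In case (1) take $e_0$ such that $\mu_{e_0}$ and $E$ have the same
null sets. The Borel set $\{\Phi=\infty\}$ has Hausdorff dimension at most
$p$. Indeed, otherwise Frostman's lemma gives a probability measure $\tau$ on
this set for which $\int|z-w|^{-p}\,d\tau(w)$ is bounded in $z$, and then
$\int\Phi\,d\tau<\infty$ by Tonelli's theorem. So by (1) this set does not
carry $\mu_{e_0}$.

Now choose a compact set $\sigma$ with $\mu_{e_0}(\sigma)>0$ on which
$\Phi\leqslant C$, and put $e=E(\sigma)e_0$. Given $z\in\mathbb C$, let $z'$
be a nearest point of $\sigma$. Then $|z'-w|\leqslant2|z-w|$ for $w\in\sigma$.
Hence $\int|z-w|^{-p}\,d\mu_e(w)\leqslant2^p\Phi(z')\leqslant2^pC$.
\end{proof}

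\begin{Lem}\label{L6}
Let $e$, $\mu$, $b$ be as in Lemma~\ref{L5}, let $K\in\Sch_p$ and $T=N+K$.
Then $H_T(\sigma)\ne\{0\}$ for every closed set $\sigma$ with $\mu(\sigma)>0$.
\end{Lem}

\begin{proof}
Write $K=V|K|$ and put $A=V|K|^{1-b}$, $B=|K|^b$. Then $K=AB$,
$AA^*=|K^*|^{2-2b}$, and $B$, $|K^*|^b\in\Sch_2$. Summing \eqref{E1} over the
images of an orthonormal basis, we see that
\[
    |N-w|^{-b}B^*\in\Sch_2,\qquad C(w):=|N-w|^{-b}|K^*|^b\in\Sch_2
\]
for $\mu$-a.e.\ $w$. The first inclusion gives (iii). The second gives
\[
    |K^*|^{2b}=|N-w|^bC(w)C(w)^*|N-w|^b\leqslant\|C(w)\|^2|N-w|^{2b}.
\]
By the L\"owner--Heinz inequality we may raise this to the power
$\theta=(1-b)/b\in(0,1]$, which yields
\[
    AA^*\leqslant\|C(w)\|^{2\theta}|N-w|^{2-2b}.
\]
By Douglas' factorization lemma, $A=|N-w|^{1-b}F(w)$ with a bounded operator
$F(w)$. This is (ii).

The map $Yg=g(N)e$ is an isometry from $L_2(\mu)$ into $H$, and $NYg=Y(wg)$.
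The operator $BY$ is Hilbert--Schmidt, so it has the form \eqref{E5} with some
$\beta\in L_2(\mu;H)$. Choose an admissible set $\Omega\subset\sigma$ and
restrict $Y$ to $L_\infty(\Omega)$. By Lemma~\ref{L3}, $TXg=X(wg)$. Also
$X\ne0$, since otherwise $BX=0$ and $X$ would have the same range as the
non-zero operator $Y$. Lemma~\ref{L4} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $T=N+K$. The measure $\mu$ of Lemma~\ref{L5} has no atoms, so there are
disjoint closed discs $D_1$, $D_2$ of positive measure. Let $D_2^*$ be the
reflection of $D_2$ in the real axis. Apply Lemma~\ref{L6} to $N+K$, and also
to $N^*+K^*$ with the same vector $e$. We obtain
\[
    H_T(D_1)\ne\{0\},\qquad H_{T^*}(D_2^*)\ne\{0\}.
\]

These manifolds are orthogonal. Indeed, take $x$ in the first and $y$ in the
second, with the corresponding holomorphic functions $x(\cdot)$ and
$y(\cdot)$. For $\lambda\notin D_1\cup D_2$ we have
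\[
    (x(\lambda),y)
    =\bigl(x(\lambda),(T^*-\overline\lambda)y(\overline\lambda)\bigr)
    =(x,y(\overline\lambda)).
\]
The left side is holomorphic outside $D_1$, and the right side is holomorphic
outside $D_2$. Together they define an entire function, equal to
$((T-\lambda)^{-1}x,y)$ for large $\lambda$. This function tends to zero at
infinity, so it vanishes identically. Multiplying by $\lambda$ and letting
$\lambda\to\infty$, we get $(x,y)=0$.

Thus the closure of $H_T(D_1)$ is a non-trivial subspace. It follows from the
definition of $H_T(D_1)$ that this subspace is hyperinvariant.
\end{proof}

The Corollary follows at once, since $\Sch_p\subset\Sch_2$.

\begin{rem}
The construction in Lemma~\ref{L6} cannot be extended to $p=2$. By
Voiculescu's theorem \cite{Vo}, multiplication by $z$ in the space $L_2(m)$
over the unit disc becomes a diagonal operator $D$ after a Hilbert--Schmidt
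perturbation. A bounded operator $X$ with $DXg=X(wg)$ vanishes on all
functions supported at a positive distance from a given eigenvalue, once it is
composed with the corresponding eigenprojector. So $X$ is zero whenever it is
continuous for bounded almost everywhere convergence, as our operators $X$
are. The exponent $2$ is reached in Theorem~\ref{A} because there the function
$\beta$ comes from a single vector $h$, which exists only when $S$ is not
normal.
\end{rem}

\medskip
{\large\textbf{Proof of the third theorem}}

\medskip
(a) We may assume that $\|A\|\leqslant1$. By the polar decomposition
$A=|A^*|V$, it suffices to treat $|A^*|$ in place of $A$. For integers
$k,l\geqslant0$ let $P_l$ be the spectral projector of $AA^*$ for the interval
$(2^{-l-1},2^{-l}]$, and put
\[
    E_k(w)=E\bigl(\{z:\ 2^{-k-1}<|z-w|\leqslant2^{-k}\}\bigr).
\]
Since $AA^*\in\Sch_2$, we have $\sum_l4^{-l}\rank P_l<\infty$. Define
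\[
    c_{kl}(w)=4^{k-l}\tr\bigl(P_lE_k(w)P_l\bigr).
\]
The positive measure $\tr(P_lE(\cdot)P_l)$ has total mass $\rank P_l$. By
Tonelli's theorem,
\[
    \int_{\mathbb C}c_{kl}(w)\,dm(w)
    \leqslant4^{k-l}\cdot\pi4^{-k}\rank P_l=\pi4^{-l}\rank P_l .
\]
Consequently the function
\begin{equation}\label{E9}
    C(w)=\sum_{k,l\geqslant0}2^{-|k-l|/2}c_{kl}(w)
\end{equation}
is integrable, and hence finite almost everywhere. Fix a point $w$ with
$C(w)<\infty$ which is not an eigenvalue of $N$.

Consider the operators of finite rank
\[
    R_{kl}=|N-w|^{-1/2}E_k(w)P_l|A^*| .
\]
The norm $\|E_k(w)P_l\|$ is bounded both by $1$ and by the Hilbert--Schmidt
norm of $E_k(w)P_l$. With $j=k-l$ this gives
\begin{equation}\label{E10}
    \|R_{kl}\|^2\leqslant2^{k+1}2^{-l}\|E_k(w)P_l\|^2
    \leqslant2^{j+1}\min\{1,\;4^{-j}c_{kl}(w)\}.
\end{equation}
For $j\leqslant0$ use the first entry of the minimum. For $j>0$ use the second
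one, together with the bound $c_{kl}(w)\leqslant2^{j/2}C(w)$. In both cases
\begin{equation}\label{E11}
    \|R_{kl}\|^2\leqslant2\,(1+C(w))\,2^{-|j|/2}.
\end{equation}

Fix $j$. The operators $R_{l+j,\,l}$, where $l\geqslant\max(0,-j)$, have
mutually orthogonal initial spaces and mutually orthogonal ranges. Their norms
tend to zero as $l\to\infty$, by \eqref{E10} and the convergence of the series
\eqref{E9}. Hence $R_j=\sum_lR_{l+j,\,l}$ is compact and
$\|R_j\|=\sup_l\|R_{l+j,\,l}\|$. By \eqref{E11} the series
$R=\sum_{j\in\mathbb Z}R_j$ converges in norm, so $R$ is compact.

Let $E_0'=\sum_kE_k(w)$. This is the spectral projector of $N$ for the disc
$|z-w|\leqslant1$, because $w$ is not an eigenvalue. The bounded operators
$|N-w|^{1/2}R$ and $E_0'|A^*|$ vanish on $\ker|A^*|$, take values in the range
of $E_0'$, and have the same blocks $E_k(w)P_l|A^*|$. So they are equal.
Therefore
\[
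    |N-w|^{-1/2}|A^*|=R+|N-w|^{-1/2}(1-E_0')|A^*| .
\]
The last term is the product of a bounded operator and a compact one. This
proves (a).

\smallskip
(b) Choose $\varepsilon_n\downarrow0$ so slowly that the numbers
$r_n=\varepsilon_na_n^2$ satisfy $\sum r_n^2=\infty$. Let $d_n$ be independent
random points, uniformly distributed in the unit disc. For a fixed $w$ in the
open disc and large $n$, the event $|d_n-w|<r_n$ has probability $r_n^2$. By
the Borel--Cantelli lemma, infinitely many of these events occur almost
surely. By Fubini's theorem there is one sequence $(d_n)$ for which this
happens at almost every $w$.

Take $N=\operatorname{diag}(d_n)$ and $A=\operatorname{diag}(a_n)$. For almost
every $w$ in the disc, infinitely many diagonal entries of $|N-w|^{-1/2}A$
satisfy $a_n|d_n-w|^{-1/2}>\varepsilon_n^{-1/2}$. So this operator is
unbounded.\hfill$\Box$

\end{document}
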